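\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{observation}{Observation}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\score}{\operatorname{score}}

\begin{document}

\title{Auctions with Interdependence and SOS:\\ A Short Proof of the 2-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the 2-Approximation}
\institute{}
\maketitle

\begin{abstract}
Amer and Talgam-Cohen proved that a truthful single-item auction can guarantee
half of the optimal welfare when signals are binary and valuations are
submodular over the signals (SOS). Their proof builds the allocation rule
recursively over all signal profiles. We give an explicit rule whose analysis
takes less than a page, with no recursion or induction. The same proof covers
subadditive valuations, and the mechanism needs only $O(n^2)$ value queries
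for $n$ bidders.
\end{abstract}

\section{Introduction}

A firm bidding for drilling rights would revise its value if it could read the
surveys of its competitors. The model of \emph{interdependent} values, which
goes back to Wilson~\cite{Wilson77} and to Milgrom and Weber~\cite{MW82},
describes such situations. Each bidder holds a private signal, and her value
for the item is a public function of everyone's signals.

In this model the item cannot always go to whoever values it most.
Truthfulness requires that a higher signal never lower a bidder's chance of
winning, yet her good news may be worth more to a rival than to herself.
Eden et al.~\cite{EFFGK19} showed that the damage is limited if the valuations
are \emph{submodular over the signals} (SOS). They gave a truthful
$4$-approximation to the optimal welfare, and showed that no factor below $2$
is possible, even with binary signals.

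Amer and Talgam-Cohen~\cite{AT21} closed this gap for binary signals by
attaining the factor $2$. Their algorithm visits all $2^n$ signal profiles,
and propagates each decision forward and backward to neighboring profiles. The
hard part is to show that earlier decisions never block a good allocation. To
do so they trace three chains of propagations, of arbitrary lengths, and
analyze the resulting system of inequalities by induction.

\subsubsection{Our Results and Organization.}

We give a short, self-contained proof of their theorem (Theorem~\ref{thm:main}
below). We keep the outline of their rule: split the item evenly between two
high-signal bidders whose values add up to at least the optimum, and otherwise
turn to a bidder of highest value. What is new is the choice of the pair. When
$S$ is the set of high-signal bidders, we pick distinct $j,k\in S$ maximizing
\[
  v_j(S)+v_k(\{j\}),
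\]
that is, the value of $j$ plus the value $k$ would have if only $j$'s signal
were high. A bidder who wins with a low signal then automatically enters the
chosen pair when her signal goes up (Lemma~\ref{lem:enter}). So nothing has to
be propagated, and there are no chains to analyze.

{\it Example.}
Let $v_1=v_2=Hs_3$ and $v_3=1+s_3$, where $H>2$. At $S=\{1,2\}$ only bidder
$3$ has positive value, so she must have a chance of winning there, and hence
also at $S=\{1,2,3\}$. Choosing the two highest values at the latter profile
would leave her out, because it counts the effect of her signal twice, once
for each rival. Our score credits this effect to her as well: the pair $(1,2)$
scores $H$, while $(3,1)$ scores $2+H$.

{\it Extensions.}
The proof applies unchanged to subadditive valuations. The mechanism can also
be run at the reported profile in polynomial time, which answers a question
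of~\cite[Section~5]{AT21}, and it has a polynomial-time universally truthful
version.

{\it Organization.}
Section~\ref{sec:setting} fixes the model. Section~\ref{sec:main} states the
theorem and defines the rule, Section~\ref{sec:proof} contains the proof, and
Section~\ref{sec:summary} concludes. The extensions are in
Appendix~\ref{appx:ext} and are not needed for the theorem.

\subsubsection{Additional Related Work.}

To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the one
in~\cite{AT21}. Besides the outline of the rule, we take from that paper the
inequality behind Lemma~\ref{lem:two} (see~\cite[Section~4.2]{AT21}), which we
prove again here. Preferring high-signal bidders goes back to the
High-if-possible mechanism of~\cite{EFFG18}, and evaluating a bidder with some
signals switched off is central to~\cite{EFFGK19}.

For general signals, Lu, Sun and Zhou~\cite{LSZ22} improved the factor $4$ to
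$3.315$. Feldman~\cite{Feldman26} obtained $3$ and proved it optimal among
universally truthful mechanisms. Her random-order mechanism uses two
quantities closely related to ours: the highest value of a bidder's rivals
when only that bidder's signal is kept, and their highest value when only that
signal is dropped. For the factor $2$ with binary signals she refers
to~\cite{AT21}. Loiseau, Mauras and Xu~\cite{LMX26} study the complexity of
finding the best truthful mechanism for a given instance.

\section{Setting}
\label{sec:setting}

{\it Signals and values.}
One item is offered to bidders $1,\dots,n$. Bidder $i$ privately observes
$s_i\in\{0,1\}$, and we describe a profile by the set $S=\{i\mid s_i=1\}$ of
bidders whose signal is \emph{high}. Her valuation
$v_i:2^{[n]}\to\mathbb{R}_{\ge0}$ is public and monotone: $v_i(S)\le v_i(T)$
whenever $S\subseteq T$. (In~\cite{AT21} it also increases strictly in $s_i$,
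which we do not need.) The optimal welfare is $\OPT(S)=\max_i v_i(S)$. We
write $S+i$ for $S\cup\{i\}$ and $S-i$ for $S\setminus\{i\}$.

\subsubsection{SOS Valuations.}

\begin{definition}[SOS]
The valuations are SOS if $v_j(T+i)-v_j(T)\le v_j(S+i)-v_j(S)$ for every
bidder $j$, all $S\subseteq T\subseteq[n]$ and all $i\notin T$.
\end{definition}

\subsection{Auctions with Interdependence}

{\it Mechanisms.}
Given the reported profile $S$, a mechanism awards the item to bidder $i$ with
probability $x_i(S)\ge 0$ and charges her $p_i(S)$ in expectation. The rule
$x$ must be \emph{feasible}, meaning $\sum_i x_i(S)\le1$. It is a
\emph{$2$-approximation} if $\sum_i x_i(S)v_i(S)\ge\frac12\OPT(S)$ at every
$S$.

{\it Truthfulness.}
If the true profile is $S$ and the reported one is $S'$, bidder $i$ has
utility $x_i(S')v_i(S)-p_i(S')$. A mechanism is \emph{ex post IC-IR} if,
whenever the others report truthfully, the truthful report maximizes her
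utility and makes it non-negative. The rule $x$ is \emph{monotone} if
$x_i(S)\le x_i(S+i)$ whenever $i\notin S$. The following fact is standard
(see~\cite{RT16}).

\begin{proposition}
\label{pro:pay}
Every feasible monotone rule has payments that make it ex post IC-IR.
\end{proposition}

\begin{proof}
For $i\notin S$ put $\delta=x_i(S+i)-x_i(S)\ge0$, and charge
\[
  p_i(S)=x_i(S)\,v_i(S),\qquad p_i(S+i)=p_i(S)+\delta\, v_i(S+i).
\]
Let $S$ describe the others' signals, and let $v\in\{v_i(S),v_i(S+i)\}$ be the
true value of $i$. Reporting low gives her $x_i(S)(v-v_i(S))\ge0$. Reporting
high adds $\delta(v-v_i(S+i))$, which is zero if her signal is high and at
most zero if it is low. \qed
\end{proof}

\section{Main Result and Construction}
\label{sec:main}

\begin{theorem}[Amer and Talgam-Cohen~\cite{AT21}]
\label{thm:main}
Suppose that one item is sold to any number of bidders, whose signals are
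binary and whose valuations are SOS. Then some ex post IC-IR mechanism is a
$2$-approximation to the optimal welfare. Its allocation probabilities can all
be taken from $\{0,\frac12\}$.
\end{theorem}

\subsection{The Allocation Rule}

Ties are broken lexicographically. For distinct $j,k\in S$ let
\[
  \score_S(j,k)=v_j(S)+v_k(\{j\}).
\]
If $|S|\ge2$, let $P(S)\subseteq S$ consist of the two members of an ordered
pair of maximum score. If $|S|\le1$, let $P(S)=S$. Write
$V(S)=\sum_{j\in P(S)}v_j(S)$. We select a set $W(S)$ of \emph{finalists} as
follows.
\begin{description}
  \item[Case 1: $V(S)\ge\OPT(S)$.] The finalists are the members of $P(S)$.
  \item[Case 2: $V(S)<\OPT(S)$.] The finalists are one bidder of highest value
  at $S$, together with every $j\in P(S)$ for whom $v_j(S)\ge\OPT(S-j)$.
\end{description}
Set $x_i(S)=\frac12$ for $i\in W(S)$, and $x_i(S)=0$ for all other bidders.

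\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Submodularity is used only through the following inequality.

\begin{observation}
\label{obs:sub}
If $i\notin S$, then $v_j(S+i)\le v_j(S)+v_j(\{i\})$ for every bidder $j$.
\end{observation}

\begin{proof}
By SOS, $v_j(S+i)-v_j(S)\le v_j(\{i\})-v_j(\emptyset)\le v_j(\{i\})$. \qed
\end{proof}

We first derive the theorem from two lemmas, and then prove them in
Sections~\ref{sub:two} and~\ref{sub:enter}.

\begin{proof}[of Theorem~\ref{thm:main}]
By Proposition~\ref{pro:pay}, it suffices to check three properties of $x$.

\emph{Feasibility.} There are at most two finalists, by Lemma~\ref{lem:two}.

\emph{Approximation.} In both cases the finalists' values add up to at least
$\OPT(S)$, and each finalist wins with probability $\frac12$.

\emph{Monotonicity.} Let $i\notin S$ be a finalist at $S$, and let $T=S+i$.
Since $P(S)\subseteq S$, she can only have been selected as the bidder of
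highest value in Case~2. Hence $v_i(S)=\OPT(S)>V(S)$, and
Lemma~\ref{lem:enter} gives $i\in P(T)$. Moreover,
$v_i(T)\ge v_i(S)=\OPT(T-i)$. So $i$ is a finalist at $T$, whichever case
applies there. \qed
\end{proof}

\subsection{At Most Two Finalists}
\label{sub:two}

\begin{lemma}
\label{lem:two}
$|W(S)|\le2$ for every profile $S$.
\end{lemma}

\begin{proof}
Otherwise Case~2 applies and $P(S)$ consists of two finalists $j\ne k$, with
$v_j(S)\ge\OPT(S-j)$ and $v_k(S)\ge\OPT(S-k)$. Let $h$ be a bidder of highest
value at $S$. By Observation~\ref{obs:sub}, and since $\{j\}\subseteq S-k$,
\begin{align*}
  \OPT(S)=v_h(S)&\le v_h(S-j)+v_h(\{j\})\\
  &\le\OPT(S-j)+\OPT(S-k)\le V(S).
\end{align*}
This contradicts the condition of Case~2. \qed
\end{proof}

\subsection{Entering the Pair}
\label{sub:enter}

\begin{lemma}
\label{lem:enter}
If $i\notin S$ and $v_i(S)>V(S)$, then $i\in P(S+i)$.
\end{lemma}

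\begin{proof}
Let $T=S+i$. If $|T|\le2$ then $P(T)=T$, so assume $|S|\ge2$. The pair $(a,b)$
of maximum score at $S$ scores $v_a(S)+v_b(\{a\})\le v_a(S)+v_b(S)=V(S)$.
Hence every score at $S$ is less than $v_i(S)$. Using
Observation~\ref{obs:sub} and then this bound, for any distinct $j,k\in S$ we
get
\begin{align*}
  \score_T(j,k)&\le \score_S(j,k)+v_j(\{i\})\\
               &< v_i(S)+v_j(\{i\})\le\score_T(i,j).
\end{align*}
So a pair that avoids $i$ cannot have maximum score at $T$. \qed
\end{proof}

\section{Summary and Future Directions}
\label{sec:summary}

With binary signals, the optimal factor $2$ follows from choosing a pair of
bidders by a score that credits a bidder for the effect of her signal on a
rival. With larger signal spaces the factor $2$ is out of reach for
universally truthful mechanisms~\cite{Feldman26}. We do not know whether it
can be attained there under the notion used in this paper, which takes
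utilities in expectation over the mechanism's coins. It would also be
interesting to find an explicit rule of this kind for the matroid settings
of~\cite[Appendix~C]{AT21}, which we have not addressed.

\appendix

\section{Extensions}
\label{appx:ext}

\subsection{Beyond Submodularity}

The inequality of Observation~\ref{obs:sub} is a special case of
\emph{subadditivity}, $v_j(A\cup B)\le v_j(A)+v_j(B)$. Since we used SOS
nowhere else, Theorem~\ref{thm:main} and the rest of this appendix hold for
all non-negative monotone subadditive valuations.

\subsection{Computational Complexity}

To find $W(S)$ we need the $n$ values at $S$, the values $v_k(\{j\})$ for
$j,k\in S$, and the $n$ values at $S-j$ for at most two bidders $j$. This
takes $O(n^2)$ value queries, additions and comparisons. In
Proposition~\ref{pro:pay}, a bidder who is not a finalist pays nothing, and
the payment of a finalist $i$ needs only one further evaluation of the rule,
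at $S-i$. The whole mechanism therefore takes $O(n^2)$ queries and operations.

\subsection{Universal Truthfulness}

A mechanism is \emph{universally truthful} if it is a lottery, independent of
the reports, over deterministic ex post IC-IR mechanisms. With binary signals,
the existence of such an implementation follows from an integrality result
of~\cite{LMX26}, as noted in~\cite[Remark~3.2]{Feldman26}. For our rule it can
be given explicitly.

\begin{proposition}
The rule $x$ is the average of two deterministic feasible monotone rules, each
of which can be evaluated with $O(n^3)$ queries and operations.
\end{proposition}

\begin{proof}
We give the finalists at each profile distinct labels from $\{1,2\}$, treating
larger sets first. At most one finalist at $S$ lies outside $S$. If there is
such a finalist $i$, then by monotonicity she is also a finalist at $S+i$. She
keeps the label she has there, and the other finalist at $S$, if any, takes
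the remaining label. If $W(S)\subseteq S$, we label the finalists in order of
index.

For $c\in\{1,2\}$, let $x^c$ award the item to the finalist labeled $c$, if
there is one. Each $x^c$ is feasible, and it is monotone because a low-signal
finalist has the same label at $S$ and at $S+i$. Every finalist has exactly
one label, so $x=\frac12(x^1+x^2)$. The labels at $S$ are found by evaluating
$W$ along a single increasing chain of at most $n+1$ sets. \qed
\end{proof}

Choosing $c$ by a fair coin and running $x^c$ with the payments of
Proposition~\ref{pro:pay} is thus a universally truthful $2$-approximation
that runs in polynomial time.

\end{document}
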